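# A short proof of the sharp invertibility transition for sparse random graphs

Claude

*Autonomous unpublished manuscript*

## 1. The theorem

Let $0<p\le 1/2$ and $d=np$. Let $A=(a_{ij})$ be an $n\times n$ zero-one matrix from one of three models.

- **Undirected:** $A$ is the adjacency matrix of $G(n,p)$.
- **Directed:** each pair of vertices is joined independently with probability $2p$, each edge gets a uniformly random direction, and $A$ is the adjacency matrix.
- **I.i.d.:** the entries are independent Bernoulli($p$) variables. The adjacency matrix of the random bipartite graph has the same least singular value.

Let $\Omega_0$ be the event that $A$ has a zero row or a zero column.

**Theorem 1.** *There are absolute constants $C_0,C,c,n_0>0$ such that the following holds for $n\ge n_0$ and $\varepsilon\ge0$, with*
$$\sigma=\exp\Big(-C_0\frac{\log n}{\log d}\Big)\sqrt{\frac pn}.$$

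*(a) If $d\ge\log(1/p)$, then in all three models*
$$\mathbb P\big(\{s_{\min}(A)\le\varepsilon\sigma\}\cap\Omega_0^c\big)\le C(\varepsilon^{1/3}+d^{-1/4}).$$

*(b) If $d\ge\log(1/p)$, then in the i.i.d. model this probability is also at most $C(\varepsilon+n^{-c})$.*

*(c) If $d\le\log(1/p)$, then in all three models $\mathbb P(\Omega_0)\ge1-C/\log n$.*

### Previous results

Parts (a) and (c), with $\varepsilon^{1/5}$ in place of $\varepsilon^{1/3}$, are the main theorem of Basak and Rudelson [BR]. Parts (b) and (c) give their Theorem 1.1. To recover their exact formulation, write $\log n/\log d=1+\log(1/p)/\log(np)$, rescale $\varepsilon$, and decrease $c$. Bounded $n$ is absorbed in the constants; for (b), use $\mathbb P(\Omega_0)\ge2^{-n}$.

The qualitative transition is due to Costello and Vu [CV] and to Addario-Berry and Eslava [AE]. Ferber, Kwan and Sauermann [FKS] gave a very short proof of nonsingularity in the i.i.d. model for $d\ge(1+\eta)\log n$ with fixed $\eta>0$. It does not estimate $s_{\min}$. Sharp singularity probabilities in the i.i.d. model were obtained by more involved arguments in [LT, H, JSS]. Wei [W] treated centred symmetric matrices with $p\ge n^{-c}$. I know of no proof of the three-model theorem other than [BR].

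### What is new

The main contribution is the proof. A single inequality, Proposition 3, replaces the separate treatment of three classes of almost sparse vectors in [BR]. Part (a) uses no nets, dominated vectors, folded matrices, Berry–Esseen estimate, or analysis of the top eigenvector. No result of [BR] or [BR17] is used.

The exponent also improves from $1/5$ to $1/3$, and the proof covers the whole stated range $p\le1/2$. By contrast, [BR, Section 2] assumes $p\le c$ whenever needed, and its argument for directed graphs degenerates as $p\to1/2$.

Sections 2–4 prove (a) and (c), except for directed graphs with $p>1/3$. Section 5 proves (b). Section 6 treats the remaining dense directed graphs, including tournaments.

### Notation

Throughout, $n$ is large and $c,C$ are positive absolute constants that may change from line to line. We write $\mathbf 1$ for the all-ones vector, $J$ for the all-ones matrix, $\|\cdot\|$ for the Euclidean or operator norm, and $\|\cdot\|_{HS}$ for the Hilbert–Schmidt norm. The vector $x_T$ agrees with $x$ on $T$ and vanishes elsewhere. Put
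$$\tau_t(x)=\min_{|T|\le t}\|x_{T^c}\|.$$
This is the norm of $x$ after its $\lfloor t\rfloor$ largest coordinates are removed.

In every model, the pairs $(a_{ij},a_{ji})$ with $i<j$ and the diagonal entries are independent. The law of $A$ is invariant under transposition and under relabelling the vertices.

## 2. Preliminaries

**Proof of (c).** The hypothesis says $de^d\le n$. Hence $d\le\log n$ and $ne^{-d}\ge\frac12\log n$. A given column vanishes with probability $\rho\ge(1-p)^n\ge e^{-d}/2$. Two columns are dependent only through one pair $(a_{ij},a_{ji})$, so both vanish with probability at most $\rho^2/(1-p)$. By Chebyshev's inequality, the probability that no column vanishes is at most $1/(n\rho)+2p\le C/\log n$. ∎

From now on $d\ge\log(1/p)$, so $d\ge0.99\log n$. We quote three standard results.

**Norm bound** [LR, Theorem 5.2]. Let $M$ be the adjacency matrix of a graph on $N$ vertices with independent edges, each of probability at most $D/N$, where $D\ge\frac12\log N$. Then $\|M-\mathbb EM\|\le C\sqrt D$ with probability at least $1-1/N$.

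Apply this to the two bipartite graphs given by the strict upper and lower triangles of $A$. With probability at least $1-1/n$, for an absolute constant $K\ge1$,
$$\|A-pJ\|\le K\sqrt d.\tag{1}$$

**Generalized Hölder inequality** [F]. If $f_i\ge0$ are functions of independent variables, and each variable affects at most two of the $f_i$, then $\mathbb E\prod f_i\le\prod(\mathbb Ef_i^2)^{1/2}$.

**Vapnik–Chervonenkis inequality** [DGL, Theorem 12.5 and Chapter 13]. Take $N>k$ i.i.d. points in $\mathbb R^k$. Except with probability $8(eN/(k+1))^{k+1}e^{-N\eta^2/32}$, the fraction of points in every closed half-space is within $\eta$ of its probability.

We also need a Littlewood–Offord lemma for nearly linear functions. Its linear case goes back to Erdős [E]. The proof adapts the usual bound on the total influence of a monotone function.

**Lemma 2.** *Let $F$ be a real function of independent Bernoulli($q$) variables $\xi_i$, where $0<q<1$. Put $D_iF=F|_{\xi_i=1}-F|_{\xi_i=0}$. Let $S$ be a set of $N$ indices, and let $g_i$, $i\in S$, be constants with $|g_i|\ge b>0$. For $t\ge0$,*
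$$\mathbb P(|F|\le t)\le\frac{2t/b+1}{\sqrt{Nq(1-q)}}+\frac8{Nb^2}\sum_{i\in S}\mathbb E(D_iF-g_i)^2.$$

*Proof.* Let $f$ be $F$ clipped to $[-t-b/2,\,t+b/2]$, and let $\Delta_i=|D_iF-g_i|$. Then
$$\tfrac b2\,1_{\{|F|\le t\}}\le\operatorname{sgn}(g_i)D_if+4\Delta_i^2/b.$$
Indeed, if $\Delta_i\le b/2$, then $\operatorname{sgn}(g_i)D_if$ is nonnegative, and is at least $b/2$ when $|F|\le t$. If $\Delta_i>b/2$, the right side is at least $-\Delta_i+2\Delta_i>b/2$.

Sum over $S$ and take expectations. The lemma follows because, by Cauchy–Schwarz,
$$q(1-q)\sum_{i\in S}\operatorname{sgn}(g_i)\,\mathbb ED_if=\mathbb E\Big[f\sum_{i\in S}\operatorname{sgn}(g_i)(\xi_i-q)\Big]\le\Big(t+\frac b2\Big)\sqrt{Nq(1-q)}.\qquad∎$$

In particular, if $p\le q\le2/3$ and at least $cn$ of the numbers $w_i$ have modulus at least $b$, then
$$\sup_\lambda\mathbb P\Big(\Big|\sum_iw_i\xi_i-\lambda\Big|\le t\Big)\le C\,\frac{t/b+1}{\sqrt d}.\tag{2}$$

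## 3. Approximate null vectors are spread out

Fix $\delta=1/200$ and $c_0=\min\{e^{-80/\delta},\,1/(32K^2)\}$. Put $m=\lfloor c_0/p\rfloor$, so $m=o(n)$. Let $A'$ consist of the first $n-2$ rows of $A$.

**Proposition 3.** *There are absolute constants $\gamma,C_1,C_2>0$ such that the following holds with $R=\exp(C_2\log n/\log d)$. Outside an event of probability $Cn^{-1/2}$, if $A$ has no zero column, then (1) holds and every $x\in\mathbb R^n$ satisfies*
$$\tau_m(x)\le C_1\big(\tau_{\gamma n}(x)+\|A'x\|/\sqrt d\big),\tag{3}$$
$$\|x\|\le R\big(\tau_{\gamma n}(x)+\|A'x\|/\sqrt d\big).\tag{4}$$

Step 1 below follows the small-ball method of Koltchinskii and Mendelson [KM]. The ideas of separating light columns, and of using rows with a single one on scales of ratio $\sqrt d$, come from [BR17, BR].

*Proof.* Let $\Pi$ be the orthogonal projection of $\mathbb R^{n-2}$ onto $\mathbf1^\perp$. It annihilates constant vectors, so (1) gives, for every set $U$ of columns,
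$$\|\Pi A'x_U\|\le\|A'x\|+K\sqrt d\,\|x_{U^c}\|.\tag{5}$$

**Step 1: proof of (3).** Let $\xi$ have independent Bernoulli($p$) coordinates. We claim that for all $z$ and $\lambda$,
$$\mathbb P\big(|\langle\xi,z\rangle-\lambda|\ge\tfrac14\sqrt p\,\tau_m(z)\big)\ge c.\tag{6}$$

We may assume $\tau_m(z)>0$. Let $b$ be the $(m+1)$-st largest $|z_j|$. For an independent copy $\xi'$, we can represent $\xi_j-\xi_j'$ as $\chi_j\eta_j$, with independent signs $\chi_j$ and Bernoulli($2p(1-p)$) variables $\eta_j$. The variable $V=\sum_j\eta_j\min(z_j^2,b^2)$ satisfies
$$\mathbb EV\ge p\,\tau_m(z)^2,\qquad\mathbb EV\ge c_0b^2,\qquad\operatorname{Var}V\le b^2\,\mathbb EV\le(\mathbb EV)^2/c_0.$$
By Paley–Zygmund, $V\ge\mathbb EV/2$ with probability at least $c_0/8$. Given the $\eta_j$, Paley–Zygmund also gives $\langle\xi-\xi',z\rangle^2\ge V/2$ with probability at least $1/12$. The triangle inequality now yields (6).

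Fix a set $T$ of $\lfloor\gamma n\rfloor$ columns. The rows of $A'$ with index outside $T$, restricted to $T$, are independent and have i.i.d. Bernoulli($p$) coordinates. There are at least $n/2$ of them. The event in (6) is a union of two half-spaces. So the Vapnik–Chervonenkis inequality shows that, for all $z$ supported on $T$ and all $\lambda$, at least $cn$ rows lie in this event.

The failure probability, summed over $T$, is at most $\exp(Cn\gamma\log(1/\gamma)-cn)$. This is exponentially small if $\gamma$ is small enough. Thus
$$\|\Pi A'z\|=\min_\lambda\|A'z-\lambda\mathbf1\|\ge c\sqrt d\,\tau_m(z)\qquad\text{whenever }|\operatorname{supp}z|\le\gamma n.$$
Take $z=x_T$, where $T$ indexes the $\lfloor\gamma n\rfloor$ largest coordinates of $x$. Since $\tau_m(x)\le\tau_m(z)+\tau_{\gamma n}(x)$, inequality (5) gives (3).

**Step 2: light columns.** Call a column of $A'$ *light* if it has at most $\delta d$ ones. Let $\Lambda$ be the set of light columns. Chernoff's bound gives
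$$\mathbb P\big(\mathrm{Bin}(n-7,p)\le2\delta d\big)\le e^{8\delta d-(n-7)p(1-e^{-4})}\le e^{-0.9d}.$$
Each of the following fails with probability at most $n^{-1/2}$.

1. *If $A$ has no zero column, neither has $A'$.* The failure probability is at most $2np(1-p)^{n-3}$.
2. *We have $|\Lambda|\le m$, and $\Lambda=\emptyset$ if $d\ge2\log n$.* Apply Markov's inequality to $\mathbb E|\Lambda|\le ne^{-0.9d}$, noting that $m\ge cn/\log n$ when $d<2\log n$.
3. *In the underlying undirected graph on $[n]$, no two vertices whose columns in $A'$ have at most $2\delta d$ ones are within distance four.* Sum over paths, using only rows off the path to test the two endpoints. The failure probability is at most $\sum_{\ell=1}^4n^{\ell+1}(2p)^\ell e^{-1.8d}$.

Columns that share a row are within distance two. So the light columns are nonzero and have disjoint supports. Any other column shares rows with at most one light column, and if it does, it has more than $2\delta d$ ones. Hence *every column outside $\Lambda$ has more than $\delta d$ ones in rows that vanish on $\Lambda$.*

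**Step 3: few columns are crowded.** Call $j\in T$ *crowded in $T$* if at least $\delta d/2$ of its ones lie in rows of $A'$ having another one in $T$. We claim that, with probability at least $1-1/n$, every $T$ with $1\le|T|\le m$ has fewer than $|T|/\sqrt d$ crowded columns.

Fix $S\subset T$ with $|T|=t\le m$ and $|S|=s=\lceil t/\sqrt d\rceil$. If row $i$ has at least two ones in $T$, let $W_i$ be its number of ones in $S$. Otherwise put $W_i=0$. With $\theta=(tp)^{-1/2}$,
$$\mathbb E\theta^{W_i}\le1+\theta(sp)(tp)+\sum_{r\ge2}\frac{(\theta sp)^r}{r!}\le1+2sp.$$
The generalized Hölder inequality gives $\mathbb E\theta^{\sum W_i/2}\le e^{sd}$. If all columns of $S$ are crowded, then $\sum W_i\ge\delta sd/2$. This has probability at most $(e(tp)^{\delta/8})^{sd}$.

Since $d$ is large, the number of pairs $(S,T)$ is at most
$$(2en/t)^t\le\big(2ed/(tp)\big)^{s\sqrt d}\le\big(e(tp)^{-\delta/16}\big)^{sd}.$$
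As $tp\le c_0$, the product of these two bounds is at most $e^{-3d}$. Summing over $t$ proves the claim.

**Step 4: proof of (4).** Assume (1) and the conclusions above. By (1), each column has at most $4K^2d$ ones. If $|U|\le2m$, then $A'x_U$ has at most $n/4$ nonzero coordinates. By Cauchy–Schwarz and (5),
$$\|A'x_U\|\le2\|\Pi A'x_U\|\le2\|A'x\|+2K\sqrt d\,\|x_{U^c}\|.\tag{7}$$

Put $y=x_{\Lambda^c}$. For an integer $1\le t\le m$, let $T\subset\Lambda^c$ index the $t$ largest coordinates of $y$, and let $S$ be the set of columns crowded in $T$. For each $j\in T\setminus S$, at least $\delta d/2$ rows have a one in column $j$ and no other one in $T\cup\Lambda$. Therefore
$$\|A'x_{T\cup\Lambda}\|^2\ge(\delta d/2)\|x_{T\setminus S}\|^2.$$
With (7), this gives
$$\tau_{|S|}(y)\le\|x_{T\setminus S}\|+\tau_t(y)\le C\big(\tau_t(y)+\|A'x\|/\sqrt d\big),\qquad|S|<t/\sqrt d.$$

Start at $t=m$ and iterate. We reach $t=0$ within $3\log n/\log d$ steps, so
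$$\|y\|\le C^{\log n/\log d}\big(\tau_m(x)+\|A'x\|/\sqrt d\big).$$
Finally, Step 2 and (7) give
$$\|x_\Lambda\|\le\|A'x_\Lambda\|\le2\|A'x\|+2K\sqrt d\,\|y\|.$$
This last estimate is needed only if $d<2\log n$, and then $\sqrt d\le e^{\log n/\log d}$. Combining these bounds with (3) proves (4). ∎

### Consequences

Note that $R=n^{o(1)}$, uniformly in $p$. Call a matrix with at most $n$ columns *spreading* if it satisfies (4) in place of $A'$. This property survives adding rows and deleting columns.

Let $\mathcal G$ be the event that (1), (3) and (4) hold for both $A$ and $A^{\mathsf T}$. Then $\mathbb P(\Omega_0^c\setminus\mathcal G)\le Cn^{-1/2}$.

To avoid singular minors, put $\tilde A=A+n^{-3}I$. Its principal submatrices are all invertible, because a rational eigenvalue of an integer matrix is an integer. After doubling $K$ and $R$, inequalities (1) and (4) also hold for $\tilde A$ and $\tilde A^{\mathsf T}$ on $\mathcal G$.

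**Lemma 4.** *Let $M$ be spreading, and let $W$ be a matrix or column vector with $\|MW\|_{HS}\le\sqrt d\,\|W\|_{HS}/(2R)$. Then more than $\gamma n$ rows of $W$ have norm at least $\|W\|_{HS}/(2R\sqrt n)$.*

*Proof.* Let $W_0$ be $W$ with its $\lfloor\gamma n\rfloor$ longest rows removed. Apply (4) to each column of $W$. The triangle inequality gives $\|W\|_{HS}\le R\|W_0\|_{HS}+\frac12\|W\|_{HS}$. So some row of $W_0$ has the stated norm, and so do all the removed rows. ∎

The next lemma is the averaging argument of Rudelson and Vershynin [RV].

**Lemma 5.** *Let $M$ be $A$ or $\tilde A$, and let $s\le\sqrt{p/n}$. Let $\mathcal E$ be the event that $\mathcal G$ holds and there are unit vectors $u,v$ with*
$$\|M^{\mathsf T}u\|\le s,\qquad\|Mv\|\le s,\qquad|u_n|\ge\frac1{2R\sqrt n},\qquad|v_n|\le\sqrt{\frac2{\gamma n}}.$$
*Then $\mathbb P(\{s_{\min}(M)\le s\}\cap\Omega_0^c)\le C\,\mathbb P(\mathcal E)+Cn^{-1/2}$.*

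*Proof.* Let $\mathcal E_i$ be the event that $\Omega_0^c$ holds and such vectors exist with coordinate $i$ in place of coordinate $n$. These events are equally likely.

On $\{s_{\min}(M)\le s\}\cap\Omega_0^c\cap\mathcal G$, take the least singular vectors $u,v$. By Lemma 4, more than $\gamma n$ coordinates of $u$ are large enough. At most $\gamma n/2$ coordinates of $v$ are too large. So at least $\gamma n/2$ of the $\mathcal E_i$ occur. Apply Markov's inequality. ∎

## 4. Proof of (a)

In this section assume $p\le1/3$ in the directed model. Let $d^{-3/4}\le\varepsilon\le1$, and use Lemma 5 with
$$M=\tilde A,\qquad s=\varepsilon R^{-3}\sqrt{p/n}.$$
Since $s\ge2n^{-3}$, the inequality $s_{\min}(A)\le s/2$ implies $s_{\min}(\tilde A)\le s$. By monotonicity in $\varepsilon$, it suffices to prove $\mathbb P(\mathcal E)\le C\varepsilon^{1/3}$.

As in [CTV, V, BR], we reduce to a quadratic form and decouple it. Write
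$$\tilde A=\begin{pmatrix}B&X\\Y^{\mathsf T}&a\end{pmatrix},\qquad H=B^{-1},\qquad h=\|H\|_{HS},\qquad Q=a-Y^{\mathsf T}HX.$$
Condition on $B$. We may assume that $B$ and $B^{\mathsf T}$ are spreading and that $\|B-pJ\|\le K\sqrt d$, since this holds on $\mathcal G$.

**Step 1: the size of $HX$.** Testing $B$ on a vector orthogonal to $\mathbf1$ gives $h\ge1/(K\sqrt d)$. The identity
$$(n-1)pH\mathbf1=\mathbf1-H(B-pJ)\mathbf1$$
then gives $p\|H\mathbf1\|\le C(n^{-1/2}+\sqrt p\,h)\le C\sqrt p\,h$. Hence
$$\mathbb E\|HX\|^2=p(1-p)h^2+p^2\|H\mathbf1\|^2\le Cph^2.$$
Discarding an event of probability $C\varepsilon^{1/3}$, we have
$$\|HX\|\le\varepsilon^{-1/6}\sqrt p\,h.\tag{8}$$

**Step 2: $Q$ is small, but many entries of $H$ are large.** Suppose $\mathcal E$ and (8) hold, and write $v=(v',v_n)$. From $\|Bv'+v_nX\|\le s$ we get
$$\tfrac12\le\|v'\|\le|v_n|\,\|HX\|+sh\le C\varepsilon^{-1/6}h\sqrt{p/n}.$$
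Thus $\sqrt p\,h\ge cn^{3/8}\ge4R^2$. We may therefore assume that $B$ satisfies $\sqrt p\,h\ge4R^2$.

By Lemma 4 applied to $BH=I$, more than $\gamma n$ rows of $H$ have norm at least $h/(2R\sqrt n)\ge2R/\sqrt d$. The matrix $B^{\mathsf T}$ maps each of them to a coordinate vector. By Lemma 4 again, *each of these rows has more than $\gamma n$ entries of modulus at least*
$$b=\frac h{4R^2n}.$$

The vector $w=(-HX,1)$ satisfies $\tilde Aw=Qe_n$. So $|u_nQ|=|\langle\tilde A^{\mathsf T}u,w\rangle|\le s\|w\|$, and (8) gives
$$|Q|\le2R\sqrt n\,s\cdot2\varepsilon^{-1/6}\sqrt p\,h=16\,\varepsilon^{5/6}bd=:t.$$
It remains to prove $\mathbb P(|Q|\le t)\le C\varepsilon^{1/3}$, with $B$ fixed as above.

**Step 3: decoupling.** Take a uniformly random set $U\subset[n-1]$. In the directed model, choose the direction of each pair $\{i,n\}$ before deciding whether the edge is present, and let $U$ consist of those $i$ with direction $n\to i$. In the other models, choose $U$ independently of $A$.

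By Chernoff's bound, except with probability $e^{-cn}$ there is $U_0\subset U$ with $|U_0|\ge\gamma n/3$ such that each $i\in U_0$ has $|H_{ij}|\ge b$ for at least $\gamma n/3$ indices $j\notin U$. Condition on such a $U$. In the i.i.d. model, also condition on $a$, $X_U$ and $Y_{U^c}$.

Now $\xi=(Y_i)_{i\in U}$ and $\zeta=(X_j)_{j\notin U}$ consist of independent Bernoulli($q$) variables, with $q\in\{p,2p\}$ and $q\le2/3$. In every model,
$$Q=-\kappa\sum_{i\in U,\ j\notin U}H_{ij}\xi_i\zeta_j+f_1(\xi)+f_2(\zeta)$$
for some functions $f_1,f_2$ and some $\kappa\in\{1,2\}$. For an independent copy $\zeta'$, Cauchy–Schwarz gives
$$\mathbb P(|Q|\le t)^2\le\mathbb P\big(|Q(\xi,\zeta)-Q(\xi,\zeta')|\le2t\big).$$
The difference is affine in $\xi$, with coefficients $z_i=-\kappa\sum_{j\notin U}H_{ij}(\zeta_j-\zeta_j')$.

For $i\in U_0$, (2) gives $\mathbb P(|z_i|\le yb\sqrt d)\le C(y+d^{-1/2})$. Let $\mu$ be a median of the numbers $|z_i|/(b\sqrt d)$, $i\in U_0$. By Markov's inequality,
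$$\mathbb P(\mu\le y)\le C\big(\min(y,1)+d^{-1/2}\big)\le C(y^{4/5}+d^{-1/2}).$$
Apply (2) once more, now to $\xi$ with $\zeta,\zeta'$ fixed:
$$\mathbb P(|Q|\le t)^2\le\frac C{\sqrt d}+C\,\mathbb E\min\Big(1,\frac{\varepsilon^{5/6}}\mu\Big)=\frac C{\sqrt d}+C\int_0^1\mathbb P\Big(\mu\le\frac{\varepsilon^{5/6}}y\Big)\,dy\le C\varepsilon^{2/3}.$$
The last step uses $d^{-1/2}\le\varepsilon^{2/3}$. ∎

## 5. Proof of (b)

For the polynomial error term we combine Proposition 3 with the least common denominator method of [RV].

Use Lemma 5 with $M=A$ and $s=\varepsilon R^{-2}\sqrt{p/n}$, where $\varepsilon\le1$. Let $Y$ be the last row of $A$. Choose $w\ne0$ orthogonal to the other rows, as a function of those rows. On $\mathcal G$, by (3) and (4), we can normalize it so that
$$\tau_{\gamma n}(w)=\sqrt n,\qquad\tau_m(w)\le C_1\sqrt n,\qquad\|w\|\le R\sqrt n.\tag{9}$$
On $\mathcal E$ we have $|u_n\langle Y,w\rangle|\le s\|w\|$, and so
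$$|\langle Y,w\rangle|\le2\varepsilon\sqrt d.\tag{10}$$

Write $[x]=\operatorname{dist}(x,\mathbb Z^n)/\sqrt n$. By (9), all but the $\lfloor\gamma n\rfloor$ largest coordinates of $w$ have modulus at most $C_1\sqrt{2/\gamma}$. Hence $[\theta w]\ge\theta$ for $0\le\theta\le\theta_0:=\sqrt{\gamma/8}/C_1$.

Let $0<\alpha\le\theta_0/2$ be a small constant, chosen below. The constants $C$ in this section do not depend on $\alpha$. Put $N_0=n^{\alpha^2/8}$. Let $L$ be the least $\theta\ge\theta_0$ with $[\theta w]\le\alpha$, or $\infty$ if there is none. Then
$$[\theta w]\ge\min(\theta,\alpha)\qquad(0\le\theta<L).\tag{11}$$

**A Fourier bound.** Call $z\in\mathbb R^n$ *$N$-regular* if $[\theta z]\ge\frac12\min(N\theta,\alpha)$ for $0\le\theta\le\frac12$. For such $z$, if $N\le N_0$, $r\ge\alpha\sqrt d$ and $\lambda\in\mathbb R$, then
$$\mathbb E\,e^{-\pi(\langle Y,z\rangle-\lambda)^2/r^2}\le r\int_{\mathbb R}e^{-\pi r^2\theta^2-4d[\theta z]^2}d\theta\le\frac{\sqrt\pi\,r}{N\sqrt d}+2e^{-\alpha^2d/2}\le\frac{4r}{N\sqrt d}.\tag{12}$$
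The first step is Fourier inversion, together with $|1-p+pe^{2\pi ix}|\le e^{-4p\operatorname{dist}(x,\mathbb Z)^2}$. The second uses regularity for $|\theta|\le\frac12$ and the Gaussian tail elsewhere. The third uses $e^{-\alpha^2d/2}\le N_0^{-2}\le\alpha/N_0$.

**Small $L$ is unlikely.** Suppose $\mathcal G$ holds and $L\le N_0$. Choose $N=2^j\theta_0$ with $N\le L<2N$, and $z\in\mathbb Z^n$ with $\|z-Lw\|\le\alpha\sqrt n$. Then $z$ has three properties.

- It is $N$-regular, because (11) gives $[\theta z]\ge\min(N\theta,\alpha)-\theta\alpha$ for $0\le\theta\le\frac12$.
- It satisfies $\tau_m(z)\le CN\sqrt n$ and $\|z\|\le n^2$. A ball of radius $\varrho\sqrt n$ contains at most $(C(1+\varrho))^n$ integer points, and $m\log n\le2n$. So the number of such $z$ is at most $\binom nm(3n^2)^m(CN)^n\le(C'N)^n$.
- For some integer $|\lambda|\le n$, we have $\|A'z-\lambda\mathbf1\|\le2K\alpha\sqrt{dn}$. This follows from $A'z=A'(z-Lw)$ and (1), by rounding $p\langle\mathbf1,z-Lw\rangle$ to an integer.

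Fix $\lambda$ and an $N$-regular $z$. Apply (12) with $r=\alpha\sqrt d$ to the $n-2$ independent rows of $A'$. By Markov's inequality, the third property has probability at most $e^{4\pi K^2n}(4\alpha/N)^{n-2}$. Summing over $j,z,\lambda$ and choosing $\alpha$ small gives
$$\mathbb P(\mathcal G\cap\{L\le N_0\})\le n^3(C\alpha)^{n-2}\le2^{-n}.$$

**Conclusion.** Condition on the first $n-1$ rows, and suppose that (9) holds and $L>N_0$. By (11), $N_0w$ is $N_0$-regular. For $\varepsilon\ge1/N_0$, take $r=2\varepsilon N_0\sqrt d$ in (12). It shows that (10) has probability at most $8e^\pi\varepsilon$. Lemma 5 and monotonicity in $\varepsilon$ prove (b). ∎

## 6. Dense directed graphs

It remains to prove (a) for the directed model with $1/3\le p\le1/2$. Here $R\le C$, and $\Omega_0$ has exponentially small probability. It suffices to show that
$$\mathcal B=\{s_{\min}(A)\le\varepsilon/\sqrt n\}$$
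has probability at most $C\sqrt\varepsilon$ for $n^{-1/2}\le\varepsilon\le1/100$.

Put $q=\min(1-2p,\varepsilon/n)$. Sample $A_0$ from the directed model with parameter $p/(1-q)\le1/2$. Obtain $A$ by deleting each edge of $A_0$ independently with probability $q$. In this section $\mathcal G$ refers to $A_0$, so $\mathbb P(\mathcal G^c)\le Cn^{-1/2}$.

Let $M=(1-q)\tilde A_0$. Let $\lambda_1\ge\dots\ge\lambda_n$ be the squared singular values of $M^{-1}$, and put
$$Z=\sum_i\lambda_i,\qquad Z'=Z-\lambda_1.$$

**Lemma 6.**

*(i) We have $\mathbb P(\mathcal B\mid A_0)\le C\varepsilon Z/n$. If $q=\varepsilon/n$ and $\mathcal G$ holds, then also $\mathbb P(\mathcal B\mid A_0)\le C\varepsilon Z'/n+C\sqrt\varepsilon$.*

*(ii) For $t>0$, we have $\mathbb P(Z'\ge t^2n)\le C/t+Cn^{-1/2}$.*

*(iii) If $A_0$ is a uniformly random tournament, then $s_{\min}(A_0)\ge1/6$ with probability at least $1-Cn^{-1/2}$.*

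The lemma finishes the proof. If $q=1-2p$, then $A_0$ is a random tournament. By (iii), $Z\le Cn$ except with probability $Cn^{-1/2}$, and the first bound in (i) applies. If $q=\varepsilon/n$, use the second bound in (i), together with the following consequence of (ii):
$$\mathbb E\min(1,\varepsilon Z'/n)\le\int_0^1C\big(\sqrt{\varepsilon/y}+n^{-1/2}\big)\,dy\le C\sqrt\varepsilon.$$

*Proof of (i).* Given $A_0$, the matrix $\Xi=A-(1-q)A_0$ has independent centred entries of variance at most $q$. Regard
$$F=\det(M+\Xi)/\det M$$
as a multilinear polynomial in all $n^2$ entries of $\Xi$. Its constant term is $1$, and its gradient at zero is $g=(M^{-1})^{\mathsf T}$. We use the orthogonality of its monomials, as in [BCG].

The coefficients of degree $r$ are, up to sign, the $r\times r$ minors of $M^{-1}$, each occurring $r!$ times. By Cauchy–Binet, their squares sum to
$$r!\sum_{i_1<\dots<i_r}\lambda_{i_1}\cdots\lambda_{i_r}\le rZ(Z')^{r-1}.$$
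For both assertions we may assume $qZ'\le1/2$. Summing over degrees then gives
$$\operatorname{Var}F\le CqZ,\qquad\mathbb E\|\nabla F-g\|_{HS}^2\le Z\sum_{r\ge2}r^2(qZ')^{r-1}\le CqZZ'.\tag{13}$$
In particular, $\|\nabla F\|_{HS}\le2\sqrt Z$ except with probability $CqZ'$.

The gradient of the determinant is the cofactor matrix, so $|F|\le s_{\min}(M+\Xi)\|\nabla F\|_{HS}$. Also $\|M+\Xi-A\|\le n^{-3}$. Hence
$$\mathbb P(\mathcal B\mid A_0)\le CqZ'+\mathbb P\big(|F|\le4\varepsilon\sqrt{Z/n}\ \big|\ A_0\big).\tag{14}$$
For the first assertion we may assume $\varepsilon Z/n\le1/2$. The threshold in (14) is then below $1/2$, and Chebyshev's inequality applies.

For the second assertion, the first lets us assume $Z\ge n$ and $Z'\le c'Z$, with $c'$ a small constant. Write $g=\sqrt{\lambda_1}\,uv^{\mathsf T}+g'$, where $u,v$ are the least singular vectors of $M$ and $\|g'\|_{HS}^2=Z'$.

By Lemma 4, $\sqrt{\lambda_1}|u_iv_j|\ge2b$ on a product of two sets of size at least $\gamma n$, where $b=c\sqrt Z/n$. By (1), this product contains at least $\gamma^2n^2/4$ edges of $A_0$. At most $Z'/b^2\le\gamma^2n^2/8$ entries of $g'$ exceed $b$ in modulus. So $|g_{ij}|\ge b$ on at least $\gamma^2n^2/8$ edges.

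Apply Lemma 2 to $-F$ as a function of the deletion indicators, with $S$ this set of edges. The differences of $-F$ are entries of $\nabla F$. By (13), the right side of (14) is at most
$$C\,\frac{\varepsilon\sqrt n+1}{\sqrt{\varepsilon n}}+CqZ'\le C\sqrt\varepsilon+C\varepsilon Z'/n.\qquad∎$$

*Proof of (ii).* We may assume $t\ge1$. Let $G=\tilde A_0^{-1}$, and let $P$ be the orthogonal projection onto $(Ge_n)^\perp$. Since $G-PG$ has rank one, $Z'\le4\|PG\|_{HS}^2$.

Suppose $\mathcal G$ holds and $Z'\ge t^2n$. Lemma 4, applied to $\tilde A_0^{\mathsf T}(PG)^{\mathsf T}=P$, gives more than $\gamma n$ indices $i$ with $\|PGe_i\|\ge ct$. By Markov's inequality and symmetry, it suffices to bound the probability of this inequality for $i=n-1$.

Choose a unit vector $w$ with $w_{n-1}=0$, orthogonal to the first $n-2$ rows of $\tilde A_0$. Choose it as a function of the entries outside row and column $n-1$. On $\mathcal G$, Lemma 4 shows that $w$ has more than $\gamma n$ coordinates of modulus at least $c/\sqrt n$.

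Write $\tilde A_0w=\beta e_{n-1}+\beta'e_n$. Then $Pw=\beta PGe_{n-1}$, so $\|PGe_{n-1}\|\ge ct$ forces $|\beta|\le C/t$. But $\beta$ is the inner product of $w$ with row $n-1$, which is independent of $w$. Now apply (2). ∎

*Proof of (iii).* Write $2A_0=J-I+\Sigma$, where $\Sigma$ is skew-symmetric with independent signs above the diagonal. Put $G=(I-\Sigma)^{-1}$. Then $\|G\|\le1$ and
$$\Gamma:=\tfrac12(G+G^{\mathsf T})=G^{\mathsf T}G=GG^{\mathsf T}.$$
Thus $\beta:=\mathbf1^{\mathsf T}G\mathbf1=\|G\mathbf1\|^2=\|G^{\mathsf T}\mathbf1\|^2$. If $\beta\ge2$, then
$$(-2A_0)^{-1}=G+\frac{G\mathbf1\mathbf1^{\mathsf T}G}{1-\beta}$$
has norm at most $3$. So it suffices to show $\mathbb P(\beta<2)\le Cn^{-1/2}$.

Conjugation by a diagonal sign matrix preserves the law of $\Sigma$. Hence $\beta$ has the law of $\chi^{\mathsf T}\Gamma\chi$, where $\chi$ is an independent uniform sign vector. Given $\Sigma$, this variable has mean $\operatorname{tr}\Gamma$ and variance at most $2\operatorname{tr}\Gamma^2\le2\operatorname{tr}\Gamma$. Chebyshev's inequality handles the event $\operatorname{tr}\Gamma\ge\sqrt n$.

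For the complementary event, put
$$\hat G=\begin{pmatrix}I-\Sigma&-\chi\\\chi^{\mathsf T}&1\end{pmatrix}^{-1}.$$
This has the law of $G$ in dimension $n+1$, so its diagonal entries are nonnegative and exchangeable. Its last diagonal entry is $(1+\chi^{\mathsf T}\Gamma\chi)^{-1}$. Also $\hat G-(G\oplus0)$ has rank one and norm at most $2$, so $\operatorname{tr}\hat G\le\operatorname{tr}\Gamma+2$. Therefore
$$\mathbb P\big(\chi^{\mathsf T}\Gamma\chi<2,\ \operatorname{tr}\Gamma<\sqrt n\big)\le\mathbb P\big(\hat G_{n+1,n+1}>\tfrac13,\ \operatorname{tr}\hat G\le\sqrt n+2\big)\le\frac{3(\sqrt n+2)}{n+1}.$$
This proves (iii) and completes the proof of Theorem 1. ∎

## References

[AE] L. Addario-Berry and L. Eslava, *Hitting time theorems for random matrices*, Combin. Probab. Comput. 23 (2014).

[BR17] A. Basak and M. Rudelson, *Invertibility of sparse non-Hermitian matrices*, Adv. Math. 310 (2017).

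[BR] A. Basak and M. Rudelson, *Sharp transition of the invertibility of the adjacency matrices of sparse random graphs*, Probab. Theory Related Fields 180 (2021); arXiv:1809.08454.

[BCG] C. Bordenave, D. Chafaï and D. García-Zelada, *Convergence of the spectral radius of a random matrix through its characteristic polynomial*, Probab. Theory Related Fields 182 (2022).

[CTV] K. Costello, T. Tao and V. Vu, *Random symmetric matrices are almost surely nonsingular*, Duke Math. J. 135 (2006).

[CV] K. Costello and V. Vu, *The rank of random graphs*, Random Structures Algorithms 33 (2008).

[DGL] L. Devroye, L. Györfi and G. Lugosi, *A Probabilistic Theory of Pattern Recognition*, Springer, 1996.

[E] P. Erdős, *On a lemma of Littlewood and Offord*, Bull. Amer. Math. Soc. 51 (1945).

[FKS] A. Ferber, M. Kwan and L. Sauermann, *Singularity of sparse random matrices: simple proofs*, arXiv:2011.01291.

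[F] H. Finner, *A generalization of Hölder's inequality and some probability inequalities*, Ann. Probab. 20 (1992).

[H] H. Huang, *Rank of sparse Bernoulli matrices*, arXiv:2009.13726.

[JSS] V. Jain, A. Sah and M. Sawhney, *Sharp invertibility of random Bernoulli matrices*, arXiv:2010.06553.

[KM] V. Koltchinskii and S. Mendelson, *Bounding the smallest singular value of a random matrix without concentration*, arXiv:1312.3580.

[LR] J. Lei and A. Rinaldo, *Consistency of spectral clustering in stochastic block models*, Ann. Statist. 43 (2015), 215–237.

[LT] A. Litvak and K. Tikhomirov, *Singularity of sparse Bernoulli matrices*, arXiv:2004.03131.

[RV] M. Rudelson and R. Vershynin, *The Littlewood–Offord problem and invertibility of random matrices*, Adv. Math. 218 (2008).

[V] R. Vershynin, *Invertibility of symmetric random matrices*, Random Structures Algorithms 44 (2014), 135–182.

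[W] F. Wei, *Investigate invertibility of sparse symmetric matrix*, arXiv:1712.04341.
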